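\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\op}{\mathrm{Op}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rc}{\mathbb{R}\textrm{-}\mathrm{c}}
\newcommand{\db}{\mathcal{D}\mathit{b}}
\newcommand{\ho}{\mathcal{H}\mathit{om}}
\newcommand{\ext}{\mathcal{E}\mathit{xt}}
\newcommand{\rh}{\mathit{R}\mathcal{H}\mathit{om}}
\newcommand{\tho}{\mathit{T}\mathcal{H}\mathit{om}}
\newcommand{\Ho}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rh}{\mathrm{RHom}}
\newcommand{\wtens}{\overset{\mathrm{w}}{\otimes}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\fc}[1]{{\overline{#1}}^{f}}
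\newcommand{\spe}{\rightsquigarrow}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{es}[teo]{Example}

\begin{document}
\title{Relative subanalytic sheaves for an arbitrary morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a morphism $f:Y\to S$ of real analytic manifolds, we construct a site $Y_f$, with the same open sets as the subanalytic site and a coarser topology, and a functor $F\mapsto F^f$ which discards the growth conditions coming from $S$. For a submersion this proves a conjecture of Monteiro Fernandes and Prelli, who treated the projection $X\times S\to S$. We extend their main formula to every $f$ and to coefficients which are not external products, and we find exactly the constructible coefficients for which it holds without correction. We also prove that, for a submersion with base and fibers of positive dimension, neither the subanalytic nor the linear subanalytic topology can replace $Y_f$.
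\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $f:Y\to S$ be a morphism of real analytic manifolds, let $Y_{sa}$ be the subanalytic site of Kashiwara--Schapira (\cite{KS2}) and let $\rho:Y\to Y_{sa}$ be the natural morphism. When $f$ is a projection $X\times S\to S$, Monteiro Fernandes and Prelli (\cite{MFP1}) attach to $F\in D^b(\CC_{Y_{sa}})$ an object $F^{RS}$ which keeps only the growth conditions along $X$. It satisfies
\begin{equation}\label{E:box}
R\Gamma(U\times V;F^{RS})\simeq\Rh(\CC_U\boxtimes\rho_!\CC_V,F).
\end{equation}
Their main result (Proposition 3.7 in the arXiv version) states that, for $\R$-constructible complexes $G$ on $X$ and $H$ on $S$,
\begin{equation}\label{E:old}
\begin{aligned}
\rho^{-1}\rh(G\boxtimes H,F^{RS})&\simeq\rho^{-1}\rh(G\boxtimes\rho_!H,F)\\
&\simeq\rh(\CC_X\boxtimes H,\rho^{-1}\rh(G\boxtimes\CC_S,F)).
\end{aligned}
\end{equation}
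In \cite{MFP2} they removed the subanalytic structure on $S$. These sheaves underlie the relative Riemann--Hilbert correspondence (\cite{MFS}, \cite{FMFS}, cf.\ also \cite{MF}).

All these constructions use the product decomposition. It is conjectured in the introduction and in the last remark of \cite{MFP1} that relative sheaves exist for a general submersion, on a site with fewer coverings than $Y_{sa}$, in the spirit of Guillermou--Schapira (\cite{GS}). The conjecture is stated informally. We understand it as asking for a topology and a functor which depend only on $f$ and satisfy \eqref{E:box} in every local trivialization. We know of no earlier construction of this kind. Here we give one for every morphism $f$, smooth or not, and we extend \eqref{E:old} to it.

For relatively compact subanalytic open sets $W\subset U$, write $W\Subset_fU$ if, at every point $y$, each connected component of the germ of $U$ which meets $W$ also meets the fiber of $f$ through $y$. We set
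$$
F^f(U)=\varprojlim_{W\Subset_fU}F(W).
$$
We define a site $Y_f$, with morphisms $\eta:Y_{sa}\to Y_f$, $\rho_f=\eta\circ\rho$ and $f_{sa}:Y_f\to S_{sa}$. Theorem \ref{T:exist} shows that $F^f$ is a sheaf on $Y_f$ and that the derived functor $(\cdot)^{Rf}$ satisfies \eqref{E:box} in every local trivialization.

Our main result is Theorem \ref{T:main}. For arbitrary $F,G\in D^b(\CC_{Y_{sa}})$ and $H\in D^b(\CC_S)$, it gives
\begin{equation}\label{E:new}
\begin{aligned}
\rho_f^{-1}\rh(G\otimes_fH,F^{Rf})&\simeq\rho^{-1}\rh(G^\flat\otimes\rho_!f^{-1}H,F)\\
&\simeq\rh(f^{-1}H,\rho^{-1}\rh(G^\flat,F)),
\end{aligned}
\end{equation}
where $G\otimes_fH=R\eta_*G\otimes f_{sa}^{-1}R\rho_*H$ and $G\mapsto G^\flat$ is an explicit exact functor. For $G$ $\R$-constructible, Theorem \ref{T:thin} shows that $G^\flat\to G$ is an isomorphism if and only if the cohomology of $G$ is locally constant on an open set which is dense in every fiber. When this condition fails, $F^{Rf}$ does not determine $\rho^{-1}\rh(G,F)$ at all. On a product the condition holds for every constructible complex coming from $X$, and the last two terms of \eqref{E:new} are then those of \eqref{E:old}. It also allows singularities which move and collide as the parameter varies.

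The geometric step is Proposition \ref{P:key}. Singular fibers are handled by Sullivan's theorem on the local Euler characteristic of real analytic sets (\cite{Su}).

We then apply the construction to tempered distributions and to tempered and Whitney functions. Finally we show that the loss of coverings cannot be avoided (Theorem \ref{T:no}). For a submersion with base and fibers of positive dimension, no complex on $Y_{sa}$, or on the linear subanalytic site of \cite{GS}, has the relative tempered distributions as its sections on all local products. So the conjecture would be false for the topology of \cite{GS} itself. Moreover, the product coverings of \cite{MFP1} can all be kept exactly when the fibers have dimension at most one. We do not study the Riemann--Hilbert correspondence over a general $f$.

\section{Complements on the subanalytic spectrum}

Manifolds are countable at infinity. We fix $f:Y\to S$ and set $n=\dim Y$ and $Y_s=f^{-1}(s)$. Let $\T=\op^c(Y_{sa})$ be the family of relatively compact subanalytic open subsets of $Y$. We refer to \cite{KS1}, \cite{KS2} and \cite{P} for sheaves, and we identify an $\R$-constructible sheaf with its image by $\rho_*$.

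We embed $Y$ and $S$ as closed analytic submanifolds of Euclidean spaces and denote by $d$ the Euclidean distance. Relatively compact subanalytic sets are then definable in the o-minimal structure $\R_{an}$. Triangulations are subanalytic (\cite{H}, \cite[Ch.~8]{vdD}), a simplex is an open simplex, and $\St(e)$ is the open star of $e$. We shall use the following two theorems.
\begin{itemize}
\item (Hardt triviality, \cite[Ch.~9]{vdD}.) Let $K\subset Y$ be compact subanalytic, with finitely many subanalytic subsets $A_i$. There is a finite subanalytic partition of $f(K)$ such that, for each piece $B$ and $b\in B$, there is a subanalytic homeomorphism $(K\cap Y_b)\times B\to K\cap f^{-1}(B)$ over $B$ which sends $(A_i\cap Y_b)\times B$ onto $A_i\cap f^{-1}(B)$.
\item (Sullivan, \cite{Su}, cf.\ also \cite{BV}.) At every point $z$ of a real analytic set $Z$, the Euler characteristic of $H_*(Z,Z\setminus\{z\})$ is odd.
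\end{itemize}

Let $\wt Y$ be the set of ultrafilters of subanalytic subsets of $Y$ which contain a relatively compact set. For $A$ subanalytic, set $\wt A=\{\alpha:A\in\alpha\}$. The sets $\wt U$, $U\in\T$, are a basis of a topology. If $A$ is relatively compact, every covering of $\wt A$ by sets $\wt{A_i}$ has a finite subcovering; we refer to this property as \emph{compactness}. Sheaves on $Y_{sa}$ are the same as sheaves on $\wt Y$ (\cite{EP}), and $\CC_U$ corresponds to $\CC_{\wt U}$.

Points of $Y$ are regarded as principal ultrafilters. Each $\alpha\in\wt Y$ converges to a point $c(\alpha)\in Y$. For $N$ open in $Y$ we have $c^{-1}(N)=\bigcup_{W\subset\subset N}\wt W$. Hence $c$ is continuous, $\rho_!\simeq c^{-1}$ and, by adjunction, $\rho^{-1}\simeq c_*$.

We write $\alpha\spe\delta$ if $\delta$ is in the closure of $\{\alpha\}$. We then call $\delta$ a specialization of $\alpha$ and $\alpha$ a generization of $\delta$, proper if $\alpha\ne\delta$. Set $\dim\alpha=\min_{A\in\alpha}\dim A$. The next lemma collects standard properties of real and o-minimal spectra.

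\begin{lem}\label{L:spec}
\begin{enumerate}
\item $\ol A\in\delta$ if and only if $A$ belongs to a generization of $\delta$. A proper specialization has smaller dimension.
\item Two points which are incomparable for $\spe$ have disjoint neighborhoods. The specializations of a point $\beta$ form a finite chain ending at $c(\beta)$.
\item Let $U\in\T\cap\beta$ and let $Z$ be a subanalytic set, disjoint from $U$, which belongs to no specialization of $\beta$. There is $W\in\T\cap\beta$ with $W\subset U$ and $\ol W\cap Z=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\ol A\in\delta$, the sets $A\cap N$, $N\in\T\cap\delta$, are non empty and lie in one ultrafilter. The converse holds because $Y\setminus\ol A$ is open. If $\alpha\spe\delta\neq\alpha$, choose $A\in\alpha\setminus\delta$ of dimension $\dim\alpha$. Then $\ol A\setminus A$ belongs to $\delta$ and has smaller dimension.

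(2) If $\alpha,\alpha'$ are incomparable, choose open sets $N\in\alpha\setminus\alpha'$ and $N'\in\alpha'\setminus\alpha$. The sets where $d(\cdot,Y\setminus N)-d(\cdot,Y\setminus N')$ is positive and negative separate them. In particular they have no common generization, and the second assertion follows from (1).

(3) Every point containing $Z\cap\ol U$ is incomparable with $\beta$. By (2) and compactness, some $W\in\T\cap\beta$, $W\subset U$, is disjoint from a neighborhood of $Z\cap\ol U$.
\end{proof}

For $U\in\T$, the space $\wt U$ is thus spectral of Krull dimension at most $n$. The cohomological dimension of a spectral space is at most its Krull dimension (\cite{Sch}), so
\begin{equation}\label{E:cd}
H^j(U;F)=0\quad\text{for } j>n,\ U\in\T,\ F\in\Mod(\CC_{Y_{sa}}).
\end{equation}

The \emph{fiberwise closure} of a subanalytic set $A$ is
$$
\fc A=\bigcup_{s\in S}\ol{A\cap Y_s}.
$$
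It is locally given by a first order formula, hence subanalytic. We call $A$ \emph{thin} if $A\cap Y_s$ is nowhere dense in $Y_s$ for every $s$. For instance, $\fc U\setminus U$ is thin when $U$ is open. We call $\alpha\spe\delta$ \emph{vertical} if $\alpha$ and $\delta$ contain the same sets $f^{-1}(B)$, with $B\subset S$ subanalytic. A point is \emph{generic} if it has no proper vertical generization.

\begin{lem}\label{L:vert}
$\fc A\in\delta$ if and only if $A$ belongs to a vertical generization of $\delta$.
\end{lem}
\begin{proof}
Suppose $\fc A\in\delta$. If $N\in\T$ and $f^{-1}(B)$ belong to $\delta$, then $N\cap f^{-1}(B)$ meets $\fc A$, hence it meets $A$. Any ultrafilter containing all the sets $A\cap N\cap f^{-1}(B)$ is a vertical generization of $\delta$.

Conversely, let $\alpha\spe\delta$ be vertical with $A\in\alpha$. We may assume $A$ relatively compact. Apply Hardt triviality to $A\subset\ol A$ and let $B$ be the piece with $f^{-1}(B)\in\alpha$. Then $\delta$ contains $\ol{A\cap f^{-1}(B)}\cap f^{-1}(B)$, which equals $\fc A\cap f^{-1}(B)$ by triviality.
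\end{proof}

\begin{lem}\label{L:two}
For $\delta\in\wt Y$ the following conditions are equivalent:
\begin{enumerate}
\item $\delta$ is not generic,
\item $\delta$ contains a thin set,
\item $\delta$ has two incomparable vertical generizations.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (3) implies (1). If $\alpha$ is a proper vertical generization of $\delta$, choose an open $N\in\alpha\setminus\delta$. Then $\fc N\setminus N\in\delta$ by Lemma \ref{L:vert}, so (1) implies (2).

Let $E\in\delta$ be thin. We may assume $E\subset N$ with $N\in\T$. Apply Hardt triviality to $E\subset K=\ol N$. Let $B$ be the piece with $f^{-1}(B)\in\delta$ and let $h:K_b\times B\to K\cap f^{-1}(B)$ be a trivialization, where $K_b=K\cap Y_b$. Triangulate $K_b$ compatibly with $E\cap Y_b$. Some simplex $e\subset E$ satisfies $h(e\times B)\in\delta$. Near $e$ the sets $K_b$ and $Y_b$ coincide. Since $E$ is thin, $e$ is not a maximal simplex.

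We claim that there are disjoint subanalytic open subsets $O_1,O_2$ of $K_b$ whose closures contain $e$. If $e$ is a face of two maximal simplices, take these. Otherwise $e$ is a face of a single maximal simplex $\sigma$. If $\dim\sigma=\dim e+1$, then $Y_b$ is a half space near a point of $e$ and its local homology there vanishes, contrary to Sullivan's theorem. So $\sigma$ has two vertices $v,w$ which are not vertices of $e$. In barycentric coordinates, take $O_1=\sigma\cap\{t_v>t_w\}$ and $O_2=\sigma\cap\{t_v<t_w\}$.

Set $A_i=h(O_i\times B)$. Then $\fc{A_i}\in\delta$, so $A_i$ belongs to a vertical generization $\alpha_i$ of $\delta$. A specialization $\alpha_1\spe\alpha_2$ would be vertical and would give $\fc{A_1}\in\alpha_2$. This is impossible because $\fc{A_1}\cap A_2=\emptyset$. By symmetry, $\alpha_1$ and $\alpha_2$ are incomparable.
\end{proof}

For $\beta\in\wt Y$, let $r(\beta)$ be the last generic point in the chain of specializations of $\beta$. If the chain has no generic point, set $r(\beta)=\beta$. In both cases no proper specialization of $r(\beta)$ is generic, and $r(r(\beta))=r(\beta)$.

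\section{The site associated to a morphism}

Let $U\in\T$ and $y\in Y$. Choose a triangulation of $Y$ compatible with $U$ and let $e$ be the simplex containing $y$. The germs at $y$ of the connected components of $U\cap\St(e)$ are the \emph{branches} of $U$ at $y$. Since $\St(e)$ is a cone with vertex $y$, they are the minimal non empty open and closed subgerms of the germ of $U$. So they do not depend on the triangulation. A branch at $y$ is \emph{vertical} if its intersection with $Y_{f(y)}$ is a non empty germ.

\begin{df}
For $W,U\in\T$, we write $W\Subset_fU$ if $W\subset U$ and, at every $y\in Y$, each branch of $U$ which meets the germ of $W$ is vertical. We set
$$
\Phi(U)=\bigcup_{W\Subset_fU}\wt W,\qquad \NN_\beta=\{U\in\T:\beta\in\Phi(U)\}\quad(\beta\in\wt Y).
$$
\end{df}

The relation $W\Subset_fU$ is preserved by shrinking $W$, by finite unions of sets $W$, and by enlarging $U$. It holds if $W\subset\subset U$, and it implies $\ol W\subset\fc U$. It involves only the germs of $U$ at the points of $\ol W$. Hence $\Phi$ is increasing and, for $N$ subanalytic and open in $Y$,
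\begin{gather}
c^{-1}(U)\subset\Phi(U)\subset\wt U\cap c^{-1}(\fc U),\label{E:1}\\
\Phi(U)\cap c^{-1}(N)\subset\Phi(U\cap N)\subset\Phi(U)\cap\wt N.\label{E:2}
\end{gather}
Since $f(\fc A)=f(A)$, these inclusions give, for $V$ subanalytic and open in $S$,
\begin{equation}\label{E:3}
\Phi(U\cap f^{-1}(V))=\Phi(U)\cap c^{-1}f^{-1}(V).
\end{equation}
Note that $\Phi$ does not commute with intersections in general.

A \emph{local trivialization} is an analytic isomorphism over $S$ from an open subset of $Y$ onto $X\times S'$, with $S'$ open in $S$. A \emph{box} is a set which reads $U\times V$ in some local trivialization, with $U\in\op^c(X_{sa})$ and $V\in\op^c(S'_{sa})$. The branches of $U\times V$ at $(x,s)$ are all vertical if $s\in V$, and none of them is vertical if $s\notin V$. Therefore
\begin{equation}\label{E:4}
\Phi(U\times V)=\bigcup_{V'\subset\subset V}\wt{U\times V'}.
\end{equation}

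\begin{lem}\label{L:count}
Let $U\in\T$.
\begin{enumerate}
\item $\Phi(U)$ is the union of an increasing sequence $\wt{W_m}$ with $W_m\Subset_fU$.
\item If $\beta\in\Phi(U)$, $\beta\spe\delta$ and $U\in\delta$, then $\delta\in\Phi(U)$.
\end{enumerate}
\end{lem}
\begin{proof}
Triangulate $Y$ compatibly with $U$. For a simplex $\sigma\subset U$, let $Z_\sigma$ be the set of $y\in\ol\sigma$ at which the branch of $U$ containing the germ of $\sigma$ is not vertical. It is disjoint from $U$. For a face $e$ of $\sigma$ we have $Z_\sigma\cap e=e\setminus\fc C$, where $C$ is the component of $U\cap\St(e)$ containing $\sigma$. So $Z_\sigma$ is subanalytic. For $W\subset U$ in $\T$,
\begin{equation}\label{E:crit}
W\Subset_fU\iff\ol{W\cap\sigma}\cap Z_\sigma=\emptyset\ \text{ for all }\sigma\subset U.
\end{equation}

(1) Let $Z$ be a non empty, relatively compact, locally closed subanalytic set. Set $\varphi=\min(1/2,d(\cdot,\ol Z\setminus Z))$, with $\varphi=1/2$ if $Z$ is closed. The sets $K_m=\{d(\cdot,Z)\ge\varphi^m\}$ are closed, subanalytic, increasing and disjoint from $Z$. On a compact subanalytic set $K$ disjoint from $Z$, every zero of $d(\cdot,Z)$ is a zero of $\varphi$. By the \L ojasiewicz inequality (\cite[Theorem 6.4]{BM}), $K\subset K_m$ for some $m$.

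Each $Z_\sigma$ is a finite union of locally closed subanalytic sets. Taking intersections, we get a sequence $K_{\sigma,m}$ with the same properties relative to $Z_\sigma$. Let $W_m$ be the interior of $\bigcup_{\sigma\subset U}(\sigma\cap K_{\sigma,m})$. By \eqref{E:crit}, $W_m\Subset_fU$ and every $W\Subset_fU$ is contained in some $W_m$.

(2) Choose $W\in\beta$ with $W\Subset_fU$, and simplices $\sigma\in\beta$ and $e\in\delta$. Then $\sigma\subset\St(e)\subset U$. Set $Z=\bigcup_{\tau\subset\St(e)}Z_\tau$. At a point of $\ol e$, the germs of all the simplices of $\St(e)$ lie in one branch of $U$. Hence $Z\cap\ol e=Z_\sigma\cap\ol e$. The closed set $\ol e\cap\ol{W\cap\sigma}$ is therefore disjoint from $Z$, and it belongs to every specialization of $\delta$. Lemma \ref{L:spec}\,(3) gives $W'\in\delta$ with $W'\subset\St(e)$ and $\ol{W'}\cap Z=\emptyset$. By \eqref{E:crit}, $W'\Subset_fU$.
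\end{proof}

\begin{prop}\label{P:key}
Let $\beta\in\wt Y$. Then $\NN_\beta=\NN_{r(\beta)}$, and the sets $\wt{U_1}\cap\dots\cap\wt{U_m}$, with $m\geq1$ and $U_i\in\NN_\beta$, form a fundamental system of neighborhoods of $r(\beta)$.
\end{prop}
\begin{proof}
1) Let $W\in\beta$ with $W\Subset_fU$. Every specialization $\delta$ of $\beta$ contains $\ol W$, hence $\fc U$. If $\delta$ is generic, Lemma \ref{L:vert} gives $U\in\delta$. Thus $U\in r(\beta)$, and $r(\beta)\in\Phi(U)$ by Lemma \ref{L:count}\,(2). Since $\Phi(U)$ is open, we get $\NN_\beta=\NN_{r(\beta)}$. We may now assume that $\beta=r(\beta)$, so that no proper specialization of $\beta$ is generic.

2) Let $\gamma$ be a point which is not a generization of $\beta$. We shall construct $U\in\NN_\beta$ with $U\notin\gamma$.

For each proper specialization $\delta$ of $\beta$, Lemma \ref{L:two} gives incomparable vertical generizations $\alpha_\delta,\alpha'_\delta$. They differ from $\delta$. By Lemma \ref{L:spec}\,(2), $\gamma$ specializes to at most one of them, and we may assume that it does not specialize to $\alpha_\delta$. So there is a closed subanalytic $K\in\gamma$ which belongs neither to $\beta$ nor to any $\alpha_\delta$. Triangulate $Y$ compatibly with $K$, in such a way that distinct points of the finite collection $\gamma,\beta,\delta,\alpha_\delta,\alpha'_\delta$ contain distinct simplices. Let $e$ be the simplex belonging to $\gamma$, so that $\ol e\subset K$. Choose $N\in\T$ containing $c(\beta)$ and set
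$$
U=N\setminus\ol e.
$$
Then $U\notin\gamma$, while $U$ belongs to $\beta$ and to every $\alpha_\delta$. By Lemma \ref{L:vert}, $N\cap\fc U$ belongs to every specialization of $\beta$.

Let us count the branches of $U$ at $y\in N$. Their number is the dimension of the middle term of the exact sequence
$$
\CC\to(\Gamma_U\CC_Y)_y\to\mathcal H^1_{\ol e}(\CC_Y)_y\to0.
$$
The dualizing complex of the closed ball $\ol e$ is $\CC_e[\dim e]$, so $R\Gamma_{\ol e}\CC_Y$ is locally isomorphic to $\CC_e[\dim e-n]$. Hence $U$ has at most one branch at $y$, unless $\dim e=n-1$ and $y\in e$. In that case the branches are the germs of the two $n$-simplices $\sigma_+,\sigma_-$ adjacent to $e$. Set
$$
E=e\setminus(\fc{\sigma_+}\cap\fc{\sigma_-})\ \text{ if }\dim e=n-1,\qquad E=\emptyset\ \text{ otherwise}.
$$
At each point of $D=(N\cap\fc U)\setminus E$, all the branches of $U$ are vertical.

Suppose that $E$ belongs to a specialization $\delta$ of $\beta$. Then $e\in\delta$, so $\delta=\gamma$ by the choice of the triangulation, and in particular $\delta\ne\beta$. The points $\alpha_\delta,\alpha'_\delta$ contain the open set $e\cup\sigma_+\cup\sigma_-$, and $\delta,\alpha_\delta,\alpha'_\delta$ contain distinct simplices. So one of $\alpha_\delta,\alpha'_\delta$ contains $\sigma_+$ and the other contains $\sigma_-$. Lemma \ref{L:vert} gives $\fc{\sigma_+}\cap\fc{\sigma_-}\in\delta$, a contradiction.

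Thus $D$ belongs to every specialization of $\beta$, and $U\subset D$. By Lemma \ref{L:spec}\,(3) there is $W\in\T\cap\beta$ with $W\subset U$ and $\ol W\subset D$. Then $W\Subset_fU$, so $U\in\NN_\beta$.

3) Let $N_0\in\T\cap\beta$. Choose $U_1\in\NN_\beta$, for instance a neighborhood of $c(\beta)$. No generization of $\beta$ contains $U_1\setminus N_0$. By 2) and compactness, there are $U_2,\dots,U_m\in\NN_\beta$ with $U_1\cap\dots\cap U_m\subset N_0$.
\end{proof}

\begin{cor}\label{C:r}
For $U\in\T$, the set $r^{-1}(\wt U)$ is the union of the $\wt W$ such that $W\in\T$, $W\subset U$ and $\ol W\setminus U$ is thin. In particular $r$ is continuous, and $\Phi(U)\subset r^{-1}(\wt U)\subset\wt U$.
\end{cor}
\begin{proof}
If such a $W$ belongs to $\beta$, every generic specialization of $\beta$ contains $U$ by Lemma \ref{L:two}, so $U\in r(\beta)$. Conversely, let $U\in r(\beta)$. Choose $U_i\in\NN_\beta$ with $\bigcap_iU_i\subset U$ and $W_i\in\beta$ with $W_i\Subset_fU_i$. For $W=\bigcap_iW_i$, the set $\ol W\setminus U$ is contained in the thin set $\bigcup_i(\fc{U_i}\setminus U_i)$.
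\end{proof}

\begin{oss}
Proposition \ref{P:key} fails for subanalytic maps of class $C^k$. Take $f(x)=\max(x,0)^{k+1}$ on $\R$ and let $\beta$ contain all the intervals $]0,\varepsilon[$. Then $r(\beta)=\beta$, but every element of $\NN_\beta$ contains $0$.
\end{oss}

\begin{df}\label{D:cov}
A finite family $\{U_i\}_{i\in J}$ in $\T$ of subsets of $U\in\T$ is an \emph{$f$-covering} of $U$ if, for each $\beta\in\Phi(U)$, there is $i\in J$ such that
\begin{equation}\label{E:cov}
U'\in\NN_\beta,\ U'\subset U\quad\Longrightarrow\quad U'\cap U_i\in\NN_\beta.
\end{equation}
An arbitrary family of subsets of $U$ in $\T$ is an $f$-covering if it contains a finite one.
\end{df}

Asking one member of the family to serve for many test sets at once is an idea borrowed from the coverings of Weiss (\cite{W}).

\begin{prop}\label{P:site}
The $f$-coverings are subanalytic coverings and define a Grothendieck topology on $\T$. The following families are $f$-coverings of $U$:
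\begin{enumerate}
\item $\{U\cap N_i\}$, for finitely many subanalytic open sets $N_i$ covering $\fc U$,
\item the family of connected components of $U$.
\end{enumerate}
If $f$ is constant or has discrete fibers, every subanalytic covering is an $f$-covering.
\end{prop}
\begin{proof}
Taking $\beta=y\in U$ and $U'=U$ in \eqref{E:cov}, we see that the $U_i$ cover $U$. The family $\{U\}$ is an $f$-covering. Condition \eqref{E:cov} persists when $U_i$ is enlarged, and when $U$ and $U_i$ are intersected with an open subset of $U$. For transitivity, let $\{U_{ij}\}_j$ be a finite $f$-covering of $U_i$ for each $i\in J$. Given $\beta\in\Phi(U)$, choose $i$ as in \eqref{E:cov}. Then $\beta\in\Phi(U_i)$, and we choose $j$ accordingly. The set $U_{ij}$ satisfies \eqref{E:cov}.

For (1), by \eqref{E:1} some $N_i$ contains $c(\beta)$, and we apply \eqref{E:2}. For (2), take the component $U_i$ which belongs to $\beta$. Every branch of $U'\cap U_i$ is a branch of $U'$, so $W\Subset_fU'$ implies $W\cap U_i\Subset_fU'\cap U_i$. Finally, $\Phi(U)=\wt U$ if $f$ is constant, and $\fc U=U$ if the fibers are discrete.
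\end{proof}

We denote this site by $Y_f$, by $\eta:Y_{sa}\to Y_f$ the morphism given by the identity of $\T$, and we set $\rho_f=\eta\circ\rho$. For a presheaf $P$ on $\T$, let $P^a$ be the associated sheaf on $Y_f$. The stalk of $\rho_f^{-1}P^a$ at $y$ is $\varinjlim_{N\ni y}P(N)$.

For a presheaf $H$ on $S_{sa}$, set $f^\dagger H(U)=\varinjlim_{V\supset f(U)}H(V)$. The functor $f^\dagger$ is exact on presheaves. By Proposition \ref{P:site}\,(1), a finite covering of $V\supset f(U)$ induces an $f$-covering of $U$. Hence $f_{sa}^{-1}H=(f^\dagger H)^a$ defines an exact functor $\Mod(\CC_{S_{sa}})\to\Mod(\CC_{Y_f})$.

\section{Construction of relative sheaves}

For $F\in\Mod(\CC_{Y_{sa}})$ and $U\in\T$, set
$$
F^f(U)=\Gamma(\Phi(U);F)=\varprojlim_{W\Subset_fU}F(W).
$$

\begin{teo}\label{T:exist}
$F^f$ is a sheaf on $Y_f$. The functor $(\cdot)^f$ is left exact, and its derived functor $(\cdot)^{Rf}$ sends $D^b(\CC_{Y_{sa}})$ to $D^b(\CC_{Y_f})$. For $F\in D^b(\CC_{Y_{sa}})$ and $U\in\T$,
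$$
R\Gamma(U;F^{Rf})\simeq R\Gamma(\Phi(U);F),\qquad\rho_f^{-1}F^{Rf}\simeq\rho^{-1}F.
$$
For every box $U\times V$ of every local trivialization,
$$
R\Gamma(U\times V;F^{Rf})\simeq\Rh(\CC_U\boxtimes\rho_!\CC_V,F)\simeq R\Gamma(U\times V;F^{RS}).
$$
\end{teo}
\begin{proof}
For a finite $f$-covering $\{U_i\}_{i\in J}$ of $U$, consider the complex
$$
\cdots\to\bigoplus_{i<j}\CC_{\Phi(U_i\cap U_j)}\to\bigoplus_i\CC_{\Phi(U_i)}\to\CC_{\Phi(U)}\to0.
$$
Its stalk at $\beta\in\Phi(U)$ is the augmented chain complex of the simplicial complex formed by the non empty $K\subset J$ with $\bigcap_{k\in K}U_k\in\NN_\beta$. By \eqref{E:cov} this simplicial complex is a cone. The other stalks are zero, so the complex is exact.

Applying $\Ho(\cdot,F)$, we find that $F^f$ is a sheaf. If $I$ is injective, we also find that the higher \v Cech cohomology of $I^f$ vanishes for all finite $f$-coverings. By Cartan's criterion,
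\begin{equation}\label{E:acyc}
H^j(U;I^f)=0\quad\text{for }j>0,\ U\in\T.
\end{equation}
This gives the first isomorphism. The second follows from the inclusions $c^{-1}(N)\subset\Phi(N)\subset\wt N$. The formula for boxes follows from \eqref{E:4} and \eqref{E:box}.

Finally, for a sheaf $F$, Lemma \ref{L:count}\,(1) gives exact sequences
\begin{equation}\label{E:milnor}
0\to{\varprojlim_m}^1H^{j-1}(W_m;F)\to H^j(\Phi(U);F)\to\varprojlim_mH^j(W_m;F)\to0.
\end{equation}
By \eqref{E:cd}, $H^jF^{Rf}=0$ for $j>n+1$.
\end{proof}

For $G\in\Mod(\CC_{Y_{sa}})$, set
$$
G^\flat=r^{-1}G.
$$
This functor is exact and commutes with inductive limits, and Corollary \ref{C:r} describes it on the sheaves $\CC_U$. The inclusions $r^{-1}(\wt U)\subset\wt U$ define a morphism $G^\flat\to G$. Its stalk at $\beta$ is the natural map $G_{r(\beta)}\to G_\beta$. For example, $G^\flat=G$ if $f$ is constant, and $G^\flat=\rho_!\rho^{-1}G$ if $f$ is the identity.

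Theorem \ref{T:main} will follow from three lemmas on the left adjoint of $(\cdot)^f$. For $U\in\T$, let $\CC[U]$ be the presheaf with value $\CC$ on the subsets of $U$ and $0$ elsewhere. These presheaves are projective generators. By a free resolution we mean a resolution by direct sums of them. As a functor with values in presheaves, $(\cdot)^f$ has the left adjoint
$$
LP=\mathrm{coker}\Big(\bigoplus_{U'\subset U}P(U)\otimes\CC_{\Phi(U')}\to\bigoplus_UP(U)\otimes\CC_{\Phi(U)}\Big),
$$
where the arrow is the difference of the two natural ones. We have $L\CC[U]=\CC_{\Phi(U)}$. Let $L_j$ be the left derived functors of $L$. Tensor products of presheaves are taken sectionwise.

\begin{lem}\label{L:G}
Let $G\in\Mod(\CC_{Y_{sa}})$ be $\Gamma(U;\cdot)$-acyclic for every $U\in\T$, and regard it as a presheaf. Then $LG\simeq G^\flat$, functorially in $G$, and $L_jG=0$ for $j>0$.
\end{lem}
\begin{proof}
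The inclusions $\Phi(U)\subset r^{-1}(\wt U)$ give $G\to(G^\flat)^f$, hence $LG\to G^\flat$. We argue on the stalk at $\beta$.

1) Choose a total order on the set $\NN_\beta$. For a presheaf $P$, set
$$
C_k(P)=\bigoplus_{U_0<\dots<U_k\text{ in }\NN_\beta}P(U_0\cup\dots\cup U_k),
$$
with the alternating sum of restrictions as differential. The maps $P(U)\to\Gamma(\Phi(U);LP)\to(LP)_\beta$ define an augmentation. The functor $C_\bullet$ is exact and commutes with direct sums.

For $P=\CC[U]$, $C_\bullet(P)$ is the chain complex of the full simplex on the set $\{U'\in\NN_\beta:U'\subset U\}$. This set is non empty exactly when $\beta\in\Phi(U)$. So the augmentation is a quasi-isomorphism in this case. Applying $C_\bullet$ to a free resolution of any $P$, we obtain $(L_jP)_\beta\simeq H_jC_\bullet(P)$.

2) For $U_1,\dots,U_m\in\T$, the sequence
$$
0\to\CC_{\bigcap_iU_i}\to\bigoplus_i\CC_{U_i}\to\bigoplus_{i<j}\CC_{U_i\cup U_j}\to\dots\to\CC_{\bigcup_iU_i}\to0
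$$
is exact. Indeed, apart from the first term, its stalk at $\gamma$ is the cochain complex of the simplex on $\{1,\dots,m\}$ relative to the face $\{i:U_i\notin\gamma\}$. This complex is acyclic if the face is non empty, and it resolves $\CC$ otherwise. The sequence is bounded and $G$ is acyclic, so it remains exact after applying $\Ho(\cdot,G)$.

Thus the subcomplex of $C_\bullet(G)$ defined by a finite subset $\{U_1,\dots,U_m\}$ of $\NN_\beta$ resolves $G(U_1\cap\dots\cap U_m)$. Take the inductive limit over these subsets. By Proposition \ref{P:key}, $C_\bullet(G)$ resolves $G_{r(\beta)}$. The resulting isomorphism $(LG)_\beta\simeq G_{r(\beta)}$ is induced by the germ maps $G(U)\to G_{r(\beta)}$, so it is the stalk of $LG\to G^\flat$.
\end{proof}

\begin{lem}\label{L:H}
Let $P$ be a presheaf on $\T$ and let $H\in\Mod(\CC_{S_{sa}})$. There are functorial isomorphisms
$$
L_j(P\otimes f^\dagger H)\simeq L_jP\otimes\rho_!f^{-1}\rho^{-1}H.
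$$
\end{lem}
\begin{proof}
We may allow $H$ to be a presheaf, $\rho^{-1}H$ being the usual sheaf with stalks $\varinjlim_{V\ni s}H(V)$. We have $\CC[U]\otimes f^\dagger\CC[V]=\CC[U\cap f^{-1}(V)]$. By \eqref{E:3},
$$
L(\CC[U]\otimes f^\dagger\CC[V])=\CC_{\Phi(U)}\otimes c^{-1}f^{-1}\CC_V,
$$
compatibly with inclusions. Let $P_\bullet$ and $H_\bullet$ be free resolutions of $P$ and $H$. Then $P_\bullet\otimes f^\dagger H_\bullet$ is a free resolution of $P\otimes f^\dagger H$, and its image by $L$ is $LP_\bullet\otimes\rho_!f^{-1}\rho^{-1}H_\bullet$. We conclude by the exactness of $\otimes$ and of $\rho_!f^{-1}\rho^{-1}$.
\end{proof}

\begin{lem}\label{L:ext}
Let $P$ be a presheaf on $\T$ and let $I\in\Mod(\CC_{Y_{sa}})$ be injective. There are functorial isomorphisms
$$
\Ext^j(P^a,I^f)\simeq\Ho(L_jP,I),\qquad\rho_f^{-1}\ext^j(P^a,I^f)\simeq\rho^{-1}\ho(L_jP,I).
$$
\end{lem}
\begin{proof}
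Let $P_\bullet$ be a free resolution of $P$. By \eqref{E:acyc}, the groups $\Ext^j(P^a,I^f)$ are computed by $\Ho(P_\bullet,I^f)=\Ho(LP_\bullet,I)$. This gives the first isomorphism.

For $N\in\T$, $P_\bullet\otimes\CC[N]$ is a free resolution of $P\otimes\CC[N]$. Hence $\ext^j(P^a,I^f)$ is the sheaf associated to the presheaf
$$
Q:N\mapsto H^j\Ho(L(P_\bullet\otimes\CC[N]),I).
$$
By \eqref{E:2}, for $N'\subset\subset N$ we have inclusions of subcomplexes of $LP_\bullet$:
$$
(LP_\bullet)_{N'}\subset L(P_\bullet\otimes\CC[N])\subset(LP_\bullet)_N.
$$
The second one defines a morphism of presheaves $\ho(L_jP,I)\to Q$. The first one defines maps $Q(N)\to\Gamma(N';\ho(L_jP,I))$, and both composites are restriction maps. So the morphism is bijective on the stalks at the points of $Y$.
\end{proof}

For $G\in D^b(\CC_{Y_{sa}})$ and $H\in D^b(\CC_S)$, set
$$
G\otimes_fH=R\eta_*G\otimes f_{sa}^{-1}R\rho_*H.
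$$
Its inverse image on $Y$ is $\rho^{-1}G\otimes f^{-1}H$.

\begin{teo}\label{T:main}
Let $f:Y\to S$ be any morphism of real analytic manifolds. Let $F,G\in D^b(\CC_{Y_{sa}})$ and $H\in D^b(\CC_S)$. There are natural isomorphisms
\begin{align*}
\rho_f^{-1}\rh(G\otimes_fH,F^{Rf})&\simeq\rho^{-1}\rh(G^\flat\otimes\rho_!f^{-1}H,F)\\
&\simeq\rh(f^{-1}H,\rho^{-1}\rh(G^\flat,F)),
\end{align*}
and $\Rh(G\otimes_fH,F^{Rf})\simeq\Rh(G^\flat\otimes\rho_!f^{-1}H,F)$.
\end{teo}
\begin{proof}
By \eqref{E:cd}, $G$ is represented by a bounded complex $G^\bullet$ of sheaves which are acyclic on every $U\in\T$, hence $\eta_*$-acyclic. Since $S$ has finite flabby dimension, $R\rho_*H$ is represented by a bounded complex $H^\bullet$, and $\rho^{-1}H^\bullet\simeq H$. Consider the bounded complex of presheaves $P^\bullet=G^\bullet\otimes f^\dagger H^\bullet$. Then $(P^\bullet)^a$ represents $G\otimes_fH$. By Lemmas \ref{L:G} and \ref{L:H}, $L_jP^k=0$ for $j>0$, and $LP^\bullet$ represents $G^\flat\otimes\rho_!f^{-1}H$.

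Let $I^\bullet$ be a bounded below injective resolution of $F$. By Lemma \ref{L:ext}, $\rho_f^{-1}\ext^j((P^k)^a,(I^l)^f)=0$ for $j>0$ and all $k,l$. Therefore
\begin{align*}
\rho_f^{-1}\rh(G\otimes_fH,F^{Rf})&\simeq\rho_f^{-1}\ho((P^\bullet)^a,(I^\bullet)^f)\\
&\simeq\rho^{-1}\ho(LP^\bullet,I^\bullet),
\end{align*}
where the second isomorphism is Lemma \ref{L:ext} for $j=0$. This proves the first isomorphism of the statement. The same argument with $\Ext^j$ gives the global one. The remaining isomorphism is the adjunction between $\rho_!=c^{-1}$ and the exact functor $\rho^{-1}=c_*$.
\end{proof}

For $G\in D^b_{\rc}(\CC_Y)$, let $\Sigma(G)$ be the complement of the largest open set on which all the $H^jG$ are locally constant.

\begin{teo}\label{T:thin}
Let $G\in D^b_{\rc}(\CC_Y)$.
\begin{enumerate}
\item If $\Sigma(G)$ is thin, then $G^\flat\to G$ is an isomorphism. So Theorem \ref{T:main} holds with $G$ in place of $G^\flat$.
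\item If $\Sigma(G)$ is not thin, then $G^\flat\to G$ is not an isomorphism, and there is $F\in\Mod(\CC_{Y_{sa}})$ with $F^{Rf}=0$ and $\rho^{-1}\rh(G,F)\ne0$.
\end{enumerate}
\end{teo}
\begin{proof}
Take a triangulation such that the $H^jG$ are constant on each simplex, and let $G^j_\sigma=\Gamma(\St(\sigma);H^jG)$. If $\sigma\in\beta$, the germ map $G^j_\sigma\to(H^jG)_\beta$ is bijective. Indeed, both sides are exact functors on the sheaves constructible for this triangulation, and they agree on the sheaves $\CC_{\St(\tau)}$. If moreover $\beta\spe\delta$ and $e\in\delta$, the map $(H^jG)_\delta\to(H^jG)_\beta$ is the restriction $G^j_e\to G^j_\sigma$. The set $\Sigma(G)$ is the union of the simplices $e$ for which one of the maps $G^j_e\to G^j_\sigma$, $\sigma\subset\St(e)$, is not bijective.

(1) If $r(\beta)\ne\beta$, then $r(\beta)$ is generic. By Lemma \ref{L:two} its simplex is not contained in $\Sigma(G)$. So $G_{r(\beta)}\to G_\beta$ is an isomorphism.

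(2) The set $\Sigma(G)$ contains a non empty open subset of some fiber $Y_s$. We may assume the triangulation compatible with $Y_s$. Then some simplex $e\subset\Sigma(G)\cap Y_s$ is open in $Y_s$. Choose $\sigma\subset\St(e)$ and $j$ such that $G^j_e\to G^j_\sigma$ is not bijective.

Choose $\delta\in\wt e$ with $\dim\delta=\dim e$. It contains no thin set, so it is generic. Its proper specializations contain $Y_s$, so they are vertical specializations and are not generic. By Lemma \ref{L:spec}\,(1) there is $\beta\in\wt\sigma$ with $\beta\spe\delta$. Then $r(\beta)=\delta$, and $G_\delta\to G_\beta$ is not an isomorphism.

Let $I_\alpha$ be the direct image of $\CC$ by the inclusion of a point $\alpha\in\wt Y$. The functor $\Ho(\cdot,I_\alpha)$ is the dual of the stalk at $\alpha$, so $I_\alpha$ is injective. Let $F$ be the kernel of the natural epimorphism $I_\beta\to I_\delta$. Since $\NN_\beta=\NN_\delta$, the morphism $I_\beta^f\to I_\delta^f$ is an isomorphism, and $F^{Rf}=0$. On the other hand, $R\Gamma(Y;\rho^{-1}\rh(G,F))\simeq\Rh(G,F)$ is the dual of the cone of $G_\delta\to G_\beta$, which is not zero.
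\end{proof}

If $Y=X\times S$ and $G_0\in D^b_{\rc}(\CC_X)$, then $\Sigma(G_0\boxtimes\CC_S)=\Sigma(G_0)\times S$ is thin. So for $G=G_0\boxtimes\CC_S$ and $H$ constructible, Theorem \ref{T:main} computes the complex \eqref{E:old}.

\begin{oss}
The tensor product in $G\otimes_fH$ has to be formed on $Y_f$. Take $f(x,s)=s$ on $\R^2$, $H=\CC_{\{0\}}$, $G=\CC_{\{x=0\}}$ and $G'=\CC_{\{x=s\}}$. Then $G\otimes f^{-1}H=G'\otimes f^{-1}H$ on $Y$. Let $\beta$ be defined by the germ at the origin of $\{x=0,s>0\}$. Then $\Rh(G\otimes\rho_!f^{-1}H,I_\beta)=\CC$, while the same complex for $G'$ is zero.
\end{oss}

\section{The sheaves $\db_Y^{t,f}$, $\C_Y^{\infty,t,f}$, $\C_Y^{\infty,\mathrm w,f}$, $\OO_Y^{t,f}$ and $\OO_Y^{\mathrm w,f}$}

We define the sheaf of \emph{relative tempered distributions} by $\db_Y^{t,f}=(\db_Y^t)^f$.

\begin{prop}\label{P:db}
The sections of $\db_Y^{t,f}$ on $U\in\T$ are the distributions on $U$ which are tempered on every $W\Subset_fU$. On a box they are the relative tempered distributions of \cite{MFP1}. Moreover $(\db_Y^t)^{Rf}\simeq\db_Y^{t,f}$, and $H^j(U;\db_Y^{t,f})=0$ for all $U\in\T$ and $j>0$.
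\end{prop}
\begin{proof}
The sets $W\Subset_fU$ cover $U$, which gives the first assertion. The second follows from \eqref{E:4}. The restriction maps of $\db_Y^t$ are surjective, so it is acyclic on every element of $\T$ (\cite{P}, \cite{EP}). By \eqref{E:milnor} and the Mittag-Leffler condition, $H^j(\Phi(U);\db^t_Y)=0$ for $j>0$. We conclude by Theorem \ref{T:exist}.
\end{proof}

A differential operator with analytic coefficients near $\fc U$ is defined near $\ol W$ for each $W\Subset_fU$, so it acts on $\db_Y^{t,f}(U)$. In particular we can multiply by $g\circ f$, for any $g$ analytic near $f(U)$, with no growth condition on $g$.

We define the complexes $\C_Y^{\infty,t,f}$ and $\C_Y^{\infty,\mathrm w,f}$ by applying $(\cdot)^{Rf}$ to the sheaves $\C_Y^{\infty,t}$ and $\C_Y^{\infty,\mathrm w}$ of \cite{KS2}. When $Y$ is a complex manifold, we define $\OO_Y^{t,f}$ and $\OO_Y^{\mathrm w,f}$ in the same way from $\OO_Y^t$ and $\OO_Y^{\mathrm w}$.

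\begin{cor}\label{C:app}
Let $G\in D^b_{\rc}(\CC_Y)$ with $\Sigma(G)$ thin, and let $H\in D^b(\CC_S)$. For $\mathcal F=\db_Y,\C_Y^\infty,\OO_Y$,
$$
\rho_f^{-1}\rh(G\otimes_fH,\mathcal F^{t,f})\simeq\rh(f^{-1}H,\tho(G,\mathcal F)).
$$
For $\mathcal F=\C_Y^\infty,\OO_Y$, with $D'G=\rh(G,\CC_Y)$,
$$
\rho_f^{-1}\rh(G\otimes_fH,\mathcal F^{\mathrm w,f})\simeq\rh(f^{-1}H,D'G\wtens\mathcal F).
$$
\end{cor}
\begin{proof}
By \cite[Ch.~7]{KS2}, $\rho^{-1}\rh(G,\mathcal F^t)\simeq\tho(G,\mathcal F)$ and $\rho^{-1}\rh(G,\mathcal F^{\mathrm w})\simeq D'G\wtens\mathcal F$. Apply Theorems \ref{T:main} and \ref{T:thin}.
\end{proof}

\begin{es}
Let $f(z_1,z_2)=z_1z_2$ on $\CC^2$. Corollary \ref{C:app} applies, including at the singular point of $f$, to every constructible complex which is locally constant outside a complex curve containing no irreducible component of a fiber.
\end{es}

\begin{es}
Let $f(x,s)=s$ on $\R^2$ and $U=\{x^2<s<1+x\}$. Near the origin, $U$ is not a product in any local trivialization. Its boundary is thin, so Theorem \ref{T:main} gives $\Rh(R\eta_*\CC_U,\db_Y^{t,f})\simeq\db_Y^t(U)$. The space $\db_Y^{t,f}(U)$ is larger, since it contains $e^{1/s}$. Thus the relative sheaf still determines the growth condition at the point of tangency, although its sections on $U$ need not satisfy it.
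\end{es}

\section{The case of finer topologies}

In this section $f$ is a submersion with fibers of dimension $p$, and $\dim S\ge1$. Consider a site whose objects are open subsets of $Y$, ordered by inclusion, and include all boxes. We say that it \emph{carries the relative tempered distributions} if there are a bounded below complex of sheaves $P$ on it and isomorphisms
$$
H^0(R;P)\simeq\db_Y^{t,f}(R)
$$
for all boxes $R$, compatible with all inclusions of boxes. The right hand side is the space defined in \cite{MFP1}, so this notion is independent of our choices. Nothing is required of the other open sets or of the higher cohomology. The site $Y_f$ has this property.

Recall that the linear subanalytic site $Y_{sal}$ of \cite{GS} is defined by the finite coverings $U=\bigcup_iU_i$ in $\T$ such that $d(\cdot,Y\setminus U)\le C\max_id(\cdot,Y\setminus U_i)$ for some constant $C$.

\begin{teo}\label{T:no}
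\begin{enumerate}
\item If $p\ge1$, neither $Y_{sa}$ nor $Y_{sal}$ carries the relative tempered distributions.
\item There is a site which carries them, and in which every finite covering of a box by boxes of the same trivialization is a covering, if and only if $p\le1$. In that case $Y_f$ is such a site.
\end{enumerate}
\end{teo}
\begin{proof}
1) Let $p\ge1$. Take local coordinates $(x,s)$ with $f(x,s)=s$ and a small open cube $B$ centered at the origin. Set
$$
R_1=B\cap\{x_1\ne0\},\qquad R_2=B\cap\{s_1\ne0\}.
$$
Let $u$ be the distribution on $R_1\cup R_2$ equal to $0$ on $R_1$ and to $e^{1/s_1^2}\delta(x_1)$ on $R_2$, where $\delta$ now denotes the Dirac mass. It is modelled on the example in the last remark of \cite{MFP1}. It is relatively tempered on each of the boxes $R_1$, $R_2$ and $R_1\cap R_2$.

Suppose that a site carries the relative tempered distributions. Let $R'\subset R_1\cup R_2$ be a box which has a covering, in this site, whose members are each contained in $R_1$ or in $R_2$. We claim that $u|_{R'}$ is relatively tempered.

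Let $\Omega$ be the union of the subsheaves of the final sheaf represented by $R_1$ and $R_2$. The Mayer--Vietoris sequence
$$
H^0(\Omega;P)\to H^0(R_1;P)\oplus H^0(R_2;P)\to H^0(R_1\cap R_2;P)
$$
gives a class on $\Omega$ which induces $u$ on $R_1$ and on $R_2$. By hypothesis the sheaf represented by $R'$ is contained in $\Omega$, so this class induces some $v\in\db_Y^{t,f}(R')$. We have $v=u$ on every box contained in $R'\cap R_1$ or in $R'\cap R_2$. Hence $v=u|_{R'}$, which proves the claim.

2) Suppose now that a box $R'$ satisfies $0\in f(R')$ and that, for some $\varepsilon\in\,]0,1[$ and all small $t>0$, it contains the ball of radius $\varepsilon t$ around a point $y_t$ with $x_1=0$ and $s_1=t$, where $y_t\to0$. Then $u|_{R'}$ is not relatively tempered. Indeed, it would otherwise extend to a distribution near the origin. Its value on a standard non negative bump function, rescaled to this ball, would then be $O(t^{-k})$ for some $k$. But this value is at least a positive constant times $t^{n-1}e^{1/(4t^2)}$.

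3) Let us prove (1). The pair $\{R_1,R_2\}$ is a linear covering of its union, because the distance to $\{x_1=s_1=0\}$ is comparable to $\max(|x_1|,|s_1|)$. Replace the coordinate $x_1$ by $x_1-s_1$ and let $B'\subset B$ be a small cube around the origin in the new coordinates. The box $R'=B'\cap\{x_1<s_1\}$ is contained in $R_1\cup R_2$, so it satisfies the hypothesis of 1) in both sites. It also satisfies that of 2), with $y_t$ given by $x=0$, $s=(t,0,\dots,0)$. This is a contradiction.

4) Let $p\ge2$ and suppose that a site as in (2) exists. Set $R_3=B\cap\{x_2>|x_1|\}$. Then $\{R_1,R_3\}$ is a covering of the box $R_1\cup R_3$. Replace $(x_1,x_2)$ by $(x_1+s_1,x_2-3s_1)$, let $B'\subset B$ be a small cube around the origin in the new coordinates, and consider the box
$$
R'=B'\cap\{|x_2-3s_1|<x_1+s_1\}.
$$
On $R'\cap\{x_1=0\}$ we have $x_2>2s_1>0$, so $R'\subset R_1\cup R_3$. On $R'\cap\{s_1=0\}$ we have $|x_2|<x_1$, so $R'\cap R_3\subset R_2$. The covering induced on $R'$ therefore satisfies the hypothesis of 1). That of 2) holds with $y_t$ given by $x=(0,3t,0,\dots,0)$, $s=(t,0,\dots,0)$. This is again a contradiction.

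5) Finally let $p\le1$. A finite covering of $U\times V$ by boxes of the same trivialization is refined by a covering $\{U_i\times V_j\}_{i,j}$, with $\{U_i\}$ and $\{V_j\}$ finite subanalytic coverings of $U$ and $V$. By Proposition \ref{P:site}\,(1), $\{U_i\times V_j\}_j$ is an $f$-covering of $U_i\times V$. It remains to treat $\{U_i\times V\}_i$.

Since $p\le1$, each $x\in\ol U$ has a relatively compact subanalytic open neighborhood $N_x$ such that every connected component of $U\cap N_x$ lies in some $U_i$. Finitely many sets $N_x\times V$ cover $\fc{U\times V}=\ol U\times V$. By Proposition \ref{P:site}\,(1) and (2), the connected components of the corresponding sets $(U\cap N_x)\times V$ form an $f$-covering of $U\times V$. It refines $\{U_i\times V\}_i$, which is therefore an $f$-covering.
\end{proof}

\end{document}
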